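\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Cov}{\textsc{Cover}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\wk}{\mathrm{w}}

\title{List covering of multigraphs with semi-edges:\\ the full dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study covering projections onto a fixed connected graph $H$ that may have multiple edges, loops and semi-edges. Bok, Fiala, Jedličková, Kratochvíl and Rz\k{a}\.zewski proved that \textsc{List-$H$-Cover} is NP-complete when $H$ is regular of valency at least three and has a semi-simple vertex. We classify \textsc{List-$H$-Cover} for all connected $H$. It is either solvable in polynomial time for arbitrary inputs or NP-complete for simple inputs of arbitrarily large girth, and an explicit combinatorial criterion tells which. We also prove a P/NP-complete dichotomy for every fixed family of permitted lists, and in particular for \textsc{$H$-Cover} with semi-edges.

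The Strong Dichotomy Conjecture for \textsc{$H$-Cover} was recently proved by Klavík, Klavíková and Kratochvíl for targets without semi-edges. We show that it is false in general, unless $\mathrm{P}=\mathrm{NP}$: for a target on ten vertices, the problem is NP-complete but is solvable in polynomial time on simple graphs. We isolate the only configuration that can cause such a failure.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\emph{Graphs and covers.}
Our graphs are finite and undirected, and may have multiple edges, loops and semi-edges. A semi-edge adds one to the degree of its vertex, while a loop adds two. A graph with none of these three features is \emph{simple}. A \emph{covering projection} is a homomorphism that is bijective on the edge ends at every vertex. For a fixed connected graph $H$, the problem \textsc{$H$-Cover} asks whether an input graph has a covering projection onto $H$. In \textsc{List-$H$-Cover}, every vertex and edge of the input also carries a list of allowed images.

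\smallskip
\noindent\emph{Computational complexity.}
Abello, Fellows and Stillwell~\cite{AFS} asked in 1991 for a classification of \textsc{$H$-Cover}. The problem is NP-complete for all simple regular targets of valency at least three~\cite{KPT,FK}, and the study of simple targets leads necessarily to multigraphs~\cite{KPTa}. Very recently, Klavík, Klavíková and Kratochvíl~\cite{KKK} proved that for every connected $H$ \emph{without semi-edges}, \textsc{$H$-Cover} is either polynomial-time solvable or NP-complete for simple inputs. They construct an equivalent constraint satisfaction problem (CSP) and apply the theorem of Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. They also announce an algebraic description of the tractable cases.

\smallskip
\noindent\emph{The role of semi-edges and lists.}
With semi-edges, \textsc{$H$-Cover} has been classified for targets on at most two vertices~\cite{BFHJK}, for targets whose degree partition has classes of size at most two~\cite{BFJKS}, and for trees made regular by adding semi-edges~\cite{BFJK}. Bok, Fiala, Jedličková, Kratochvíl and Rz\k{a}\.zewski~\cite{BFJKR} proved that \textsc{List-$H$-Cover} is NP-complete for simple inputs if $H$ is $k$-regular, $k\ge3$, and has a \emph{semi-simple} vertex, that is, one with no loop, no multiple edge and at most one semi-edge. They also classified the list problem for regular targets of valency at most three. They posed the following conjecture and expected it to hold with lists as well.

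\begin{conjecture}[Strong Dichotomy Conjecture~\cite{BFJKR}]\label{conj}
Whatever the target $H$, either \textsc{$H$-Cover} has a polynomial-time algorithm for all inputs, or its restriction to simple inputs is NP-complete.
\end{conjecture}

\noindent\emph{Our results.}
Our main theorem confirms the list version. It needs neither regularity nor a semi-simple vertex.

\begin{theorem}\label{thm:list}
For every connected graph $H$, \textsc{List-$H$-Cover} is either polynomial-time solvable for arbitrary inputs or NP-complete for simple inputs. A criterion that can be tested in time polynomial in the size of $H$ tells which case holds.
\end{theorem}

The criterion is stated in Theorem~\ref{thm:criterion}. Its proof does not use the CSP dichotomy theorem.

Between no lists and all lists lie other problems, such as the vertex and edge precovering extension problems discussed in~\cite{BFJKR}. A \emph{list family} $\cL$ consists of sets of vertices and sets of edges of $H$, and includes the set of all vertices and the set of all edges. Let $\Cov(H,\cL)$ be the restriction of \textsc{List-$H$-Cover} to lists from $\cL$. The smallest family gives \textsc{$H$-Cover}. The reduced graph $H^r$ and its types are defined in Section~\ref{sec:reduce}.

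\begin{theorem}\label{thm:family}
For every connected graph $H$ and every list family $\cL$, the problem $\Cov(H,\cL)$ is polynomial-time solvable or NP-complete, and so is its restriction to simple inputs. Both problems fall on the same side, except possibly when $H^r$ has a loop and a semi-edge of the same type of multiplicity two.
\end{theorem}

The exception is real. It refutes Conjecture~\ref{conj}, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:counter}
There is a connected graph $H^*$ on ten vertices such that \textsc{$H^*$-Cover} is NP-complete, but is polynomial-time solvable for all inputs without semi-edges.
\end{theorem}

For regular targets the answer is short. Let $F(b,c)$ be the one-vertex graph with $b$ semi-edges and $c$ loops. A \emph{dipole} consists of two vertices and parallel edges joining them.

\begin{corollary}\label{cor:regular}
Let $H$ be a connected $k$-regular graph with $k\ge3$.
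\begin{enumerate}
\item[(a)] \textsc{List-$H$-Cover} is polynomial-time solvable if $H$ is $F(1,1)$ or $F(0,2)$. Otherwise it is NP-complete for simple inputs.
\item[(b)] \textsc{$H$-Cover} is polynomial-time solvable if $H$ is a dipole or $F(b,c)$ with $b\le1$. Otherwise it is NP-complete for simple inputs.
\end{enumerate}
\end{corollary}

Part (b) can also be deduced from \cite{KKK} and \cite{BFHJK} by passing to $H\times K_2$. All our hardness results for simple inputs use many-one reductions and hold for inputs of arbitrarily large fixed girth.

Multicovers and vertex splitting come from~\cite{KPT,BFJKR}. The closest earlier work is~\cite{KKK}, which has a general multicover lemma, a completion lemma, split gadgets, equality wires and a translation to CSP. Its two hardness conditions correspond to our Proposition~\ref{prop:nontrivial}, and its functional templates correspond to the maps of Section~\ref{sec:list}. We need these tools with semi-edges, lists and large girth, so we prove them in full. The permutable triples of Section~\ref{sec:list} are adapted from the work of Hell and Rafiey~\cite{HR} on list homomorphisms of digraphs.

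Section~\ref{sec:prelim} contains the definitions and the reduction to minimum degree three. Section~\ref{sec:gadgets} shows how covers simulate constraints, and Section~\ref{sec:thick} treats edge types of multiplicity at least three. Theorems~\ref{thm:family} and~\ref{thm:counter} are proved in Section~\ref{sec:family}, and Theorem~\ref{thm:list} in Section~\ref{sec:list}. We close with remarks in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{graph} $G$ has finite sets $V(G)$ of vertices and $D(G)$ of \emph{darts}, a \emph{tail} map $t:D(G)\to V(G)$, and an involution $d\mapsto\bar d$ on darts, called \emph{reversal}. The \emph{head} of $d$ is $t(\bar d)$. The \emph{edges} are the sets $\{d,\bar d\}$. An edge is a \emph{semi-edge} if $d=\bar d$, and a \emph{loop} if $d\ne\bar d$ and $t(d)=t(\bar d)$. The \emph{star} of a vertex $u$ is $t^{-1}(u)$, and its size is the degree of $u$.
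\end{definition}

\begin{definition}
A \emph{partial covering projection} $f:G\to H$ maps vertices to vertices and darts to darts, commutes with tails and reversal, and is injective on every star. It is a \emph{covering projection} if it maps the star of every vertex $u$ onto the star of $f(u)$.
\end{definition}

For connected $H$ this is the usual notion of a cover, see~\cite{BFHJK}. All problems considered are in NP. Throughout the paper we fix an integer $g\ge3$. A graph is \emph{$g$-simple} if it has no semi-edge and no cycle shorter than $g$, where loops and pairs of parallel edges count as cycles.

\subsection{Types and the reduced target}\label{sec:reduce}

The \emph{degree partition} of $H$ is the coarsest partition of $V(H)$ into \emph{blocks} such that vertices of one block send equally many darts into each block. The \emph{type} of a dart is the pair of blocks containing its tail and head. A type $\tau$ has a reverse type $\bar\tau$. Its \emph{multiplicity} $p_\tau$ is the number of darts of type $\tau$ at a vertex of its tail block.

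A \emph{typed graph} has its vertices and darts labelled by blocks and types, consistently with tails and reversal, with at most $p_\tau$ darts of type $\tau$ at each vertex. A vertex with fewer darts than the vertices of its block have in $H$ is said to have a \emph{free dart}. A typed graph without free darts is \emph{full}.

Degree refinement either rejects an input $G$, or labels it as a full typed graph so that every covering projection to $H$ preserves the labels. Applied to a full typed graph with its labels erased, it recovers them (see~\cite{KPTa,BFJKS}). So we may assume that inputs are full typed graphs and that all maps preserve labels. We now apply the degree adjusting reduction of~\cite{KPTa,BFJKS}, keeping track of lists.

\smallskip
\noindent\emph{Pruning.} While some block consists of vertices of degree one whose neighbours lie in another block, delete this block from $G$ and $H$. Keep $x$ in the list of a remaining vertex $u$ only if the deleted edges and leaves at $u$ can be mapped bijectively to those at $x$, respecting types and lists. At the end, $H$ has maximum degree at most two, or else it has minimum degree at least two and a vertex of degree at least three.

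\smallskip
\noindent\emph{Suppression.} Assume the second case. A walk is \emph{non-backtracking} if no dart $d$ is immediately followed by $\bar d$. For a dart $d$ at a vertex of degree at least three, let $\wk(d)$ be the non-backtracking walk that starts with $d$ and stops on first arriving at such a vertex. (If it meets a semi-edge at a vertex of degree two, it traverses the semi-edge and returns.) Every dart lies on exactly one of these walks, and the type of $d$ determines the types along $\wk(d)$.

The \emph{reduced graph} $G^r$ keeps the vertices of degree at least three and their darts. The new reverse of $d$ is the first dart of the reversal of $\wk(d)$, and reverse types are redefined accordingly. The list of $d$ consists of the darts $a$ of the same type in $H^r$ for which mapping $\wk(d)$ onto $\wk(a)$ respects the lists. Mapping each $\wk(d)$ onto $\wk(f(d))$ shows that $G$ covers $H$ with its lists if and only if $G^r$ covers $H^r$ with its lists.

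A list for a vertex of a given block, or for an edge or semi-edge of a given type, is \emph{admissible} if it arises in this way from lists in $\cL$. The lists of $d$ and $\bar d$ are reverses of each other. A list admissible for a semi-edge is also admissible for an ordinary edge, as we can unfold the path and repeat its lists symmetrically. Every full typed graph with admissible lists is $G^r$ for an input $G$ obtained by subdividing edges and attaching trees. If $G^r$ is $g$-simple, then so is $G$. If $G$ has no semi-edges, then neither has $G^r$.

\smallskip
Call $H$ \emph{elementary} if its pruned graph has maximum degree at most two, or if all multiplicities in $H^r$ equal one. In these cases the image of one dart (or of an isolated vertex) determines a covering projection on a whole component of the pruned or reduced input. Hence \textsc{List-$H$-Cover} is polynomial-time solvable.

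From now on, except in the statements of theorems, the target is not elementary and $H$ stands for $H^r$. Thus $H$ is connected, has minimum degree at least three, and has a type of multiplicity at least two. An \emph{instance} is a full typed graph with admissible lists, and the \emph{covering problem} asks whether it covers $H$ with these lists.

\subsection{Constraint satisfaction}

For a finite set $\Gamma$ of relations on a finite set, $\CSP(\Gamma)$ is the satisfiability problem for conjunctions of constraints from $\Gamma$. A relation is \emph{pp-definable} from $\Gamma$ if it is a projection of the solution set of such a conjunction, with equalities allowed. Adding such a relation does not change the complexity. We use three known results.
\begin{enumerate}
\item[(C1)] $\CSP(\Gamma)$ is polynomial-time solvable or NP-complete~\cite{Bul,Zhuk}.
\item[(C2)] $\Gamma$ has an idempotent endomorphism, with image $A$, such that $\CSP(\Gamma)$ is polynomially equivalent to the CSP of the restriction of $\Gamma$ to $A$ together with all singletons $\{a\}$, $a\in A$~\cite{BJK}. If all endomorphisms are bijective, then $A$ is the whole domain.
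\item[(C3)] $\CSP(\Gamma)$ is polynomial-time solvable if $\Gamma$ is preserved by a \emph{majority} operation, that is, a ternary operation that returns the repeated argument whenever there is one~\cite{JCC}.
\end{enumerate}

\begin{lemma}\label{lem:1in3}
Let $Z_i=\{0_i,1_i\}$, $i=1,2,3$, be two-element sets. Let $R\subseteq Z_1\times Z_2\times Z_3$ consist of the three triples with exactly one entry of the form $1_i$. The CSP of $R$ and the singletons is NP-hard.
\end{lemma}
\begin{proof}
Fixing one coordinate to zero defines negation between the other two sets. Two negations, passing through the third set, copy a bit from any $Z_i$ to any other $Z_j$. So the one-in-three relation on $Z_1$ is pp-definable, and its CSP is NP-hard~\cite{Sch}.\qed
\end{proof}

\section{Simulating constraints by covers}\label{sec:gadgets}

A \emph{gadget} is a typed graph with admissible lists and a tuple of distinct \emph{terminal} vertices, each with a free dart. Lists that we do not specify are full. A \emph{solution} is a partial covering projection to $H$ that respects the lists. The images of the terminals under all solutions form the relation \emph{defined} by the gadget. A relation is \emph{definable} if it is pp-definable from relations defined by gadgets, and \emph{simply definable} if the gadgets can be chosen $g$-simple. The goal of this section is the following statement.

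\begin{proposition}\label{prop:sim}
Given gadgets and a partition of their terminals into classes, each within one block, we can construct in polynomial time an instance that covers $H$ if and only if the gadgets have solutions that together are constant on every class. The instance is $g$-simple if the gadgets are.

In particular, for a finite set $\Gamma$ of definable relations, $\CSP(\Gamma)$ reduces to the covering problem. If the relations are simply definable, it reduces to the covering problem for $g$-simple instances.
\end{proposition}

\subsection{Multicovers}

The proof of the first lemma follows the counting idea of Leighton~\cite{Lei}.

\begin{lemma}\label{lem:multi}
Let $H_1,\dots,H_n$ be full typed graphs, not necessarily connected, with the same blocks, types and multiplicities, and let $B$ be a block. There is a connected $(g+2)$-simple full typed graph $M$ with a vertex $v$ in $B$ such that every type-preserving bijection from the star of $v$ onto a star of some $H_i$ extends to a covering projection $M\to H_i$.
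\end{lemma}
\begin{proof}
Repeat each $H_i$ in the sequence once for every such bijection. Fix a model star for each block $A$. A \emph{label} for $A$ is a tuple whose $i$-th entry is a type-preserving bijection from the model star onto the star of a vertex of $H_i$ in $A$. Let $n_A$ be the size of $A$ in $H_1$. For a sufficiently divisible $N$, take $Nn_A$ copies of the model star of each block $A$, and use all labels equally often.

Each dart of type $\tau$ now carries a tuple of darts of type $\tau$, one from each $H_i$. All tuples occur equally often, and we may assume that they occur an even number of times. Types $\tau$ and $\bar\tau$ have the same number of darts and the same number of tuples. So we can pair all darts into edges such that paired darts carry mutually reverse tuples. Each coordinate is then a covering projection.

Let $v$ be a vertex whose label lists all the required bijections. Finally, replace the component of $v$ by a connected finite cover of girth at least $g+2$, and $v$ by one of its preimages. Such a cover exists because free groups are residually finite.\qed
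\end{proof}

We call $(M,v)$ a \emph{multicover} of $H_1,\dots,H_n$.

\begin{lemma}\label{lem:complete}
Every gadget $P$ can be extended in polynomial time to an instance $G$ that covers $H$ if and only if $P$ has a solution. If $P$ is $g$-simple, then so is $G$.
\end{lemma}
\begin{proof}
Add the missing darts to every vertex $u$ of $P$, leaving them unpaired for now. For each $u$ take a separate copy of a multicover $(M,v)$ of $H$ for the block of $u$, and a type-preserving bijection $d\mapsto e_d$ from the star of $u$ to the star of $v$. Delete $v$ and its darts, and write $d^*$ for the dart $\bar e_d$, which is now unpaired. If $d$ is an added dart, pair $d$ with $d^*$. If $d$ is a dart of $P$, pair $d^*$ with $(\bar d)^*$. The result $G$ is full, and all new lists are full.

A covering projection of $G$ restricts to a solution of $P$. Conversely, extend a solution $f$ bijectively to all completed stars. On the copy of $M$ that belongs to $u$, use a covering projection with $e_d\mapsto f(d)$. Then $d^*$ is mapped to $\overline{f(d)}$, so all pairings are respected.

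New semi-edges arise only from semi-edges of $P$. A cycle that lies neither in $P$ nor in one copy of $M-v$ contains a path in $M-v$ between two neighbours of $v$, so it has length at least $g$.\qed
\end{proof}

\subsection{Splitting a vertex}

In this subsection $K$ is a bipartite graph, possibly disconnected and with multiple edges. Its left vertices have degree $p\ge2$ and its right vertices have degree $q\ge2$. All maps preserve sides. Let $K'$ be the complete bipartite graph with $q$ left and $p$ right vertices. Let $(M,v)$ be a multicover of $K$ and $K'$, with $v$ on the left and with neighbours $w_1,\dots,w_p$. Let $M_v$ arise by splitting $v$ into leaves $v_1,\dots,v_p$, where $v_i$ is adjacent to $w_i$. The regular case of the next lemma is contained in \cite[Proposition~2]{BFJKR}.

\begin{lemma}\label{lem:split}
Every partial covering projection $f:M_v\to K$ maps all $v_i$ to one vertex $x$, and maps the edges $v_iw_i$ bijectively to the edges at $x$.
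\end{lemma}
\begin{proof}
Put $x_i=f(v_i)$ and $y_i=f(w_i)$. Let $m(x,y)$ be the number of edges between $x$ and $y$ in $K$. A covering projection $M\to K'$ partitions the left side of $M$ into classes $L_1,\dots,L_q$ with $v\in L_1$, and the right side into classes $R_1,\dots,R_p$ with $w_i\in R_i$. Every vertex has exactly one neighbour in each class of the opposite side.

Suppose a component $C$ of $M-v$ contains $c\ge1$ of the $w_i$. The number of its right vertices equals both $p|C\cap L_2|$ and $p|C\cap L_1|+c$. Hence $c=p$. So $M-v$ is connected, and $f$ maps into a single component $K_0$ of $K$.

For a covering projection $\psi:M\to K$, put $\psi(v_i)=\psi(v)$ and consider
\[
\sum_{uw}\bigl(m(f(u),\psi(w))-m(\psi(u),f(w))\bigr),
\]
where the sum is over the edges of $M_v$, with $u$ on the left. Over the edges at a right vertex $w$, both terms sum to $\sum_x m(x,f(w))\,m(x,\psi(w))$. So the whole sum is zero. In the same way, the edges at a left vertex other than the leaves contribute zero. Therefore
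\begin{equation}\label{eq:count}
\sum_{i=1}^p m(x_i,\psi(w_i))=\sum_{i=1}^p m(\psi(v),y_i).
\end{equation}

\emph{The leaves have a common image.} Let $i\ne j$, and let $y,y'$ be the right ends of two edges of $K_0$ with a common left end. Choose $\psi$ that sends $vw_i$ and $vw_j$ to these edges. Choose a second projection that differs from $\psi$ on the star of $v$ only by exchanging these two images. Subtracting the two instances of~\eqref{eq:count} gives
\[
m(x_i,y)-m(x_j,y)=m(x_i,y')-m(x_j,y').
\]
Thus $m(x_i,\cdot)-m(x_j,\cdot)$ is constant on the right side of $K_0$. Its sum is zero, so it vanishes.

Let $\chi$ be the indicator function of $x_i$ minus that of $x_j$. We have shown that $\chi\circ f$ sums to zero over the neighbours of every right vertex of $M_v$. Summing over $R_i$ gives $\chi(x_i)+\sum_u\chi(f(u))=0$, where $u$ runs over the left vertices other than the leaves. Summing over $R_j$ gives the same equation with $\chi(x_j)$. So $\chi(x_i)=\chi(x_j)$, which forces $x_i=x_j$. Call the common image $x$.

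\emph{The neighbours have the right images.} Put $r(y)=|\{i:y_i=y\}|-m(x,y)$. As $\psi(v)$ can be any left vertex $x'$, equation~\eqref{eq:count} says that
\[
\sum_y m(x',y)\,r(y)=0\qquad\text{for every }x'.
\]
So $r\circ f$ sums to zero over the neighbours of every left vertex of $M$ except possibly $v$. The neighbourhoods of the vertices of $L_2$ partition the right side of $M$, and so do those of $L_1$. Comparing the two partitions gives $\sum_i r(y_i)=0$. Subtracting the displayed equation for $x'=x$ gives $\sum_y r(y)^2=0$. Hence $r=0$.

Finally, an edge $a$ between $x$ and $y$ has $|f^{-1}(y)|$ preimages. The number of those not incident with a leaf is the number of non-leaves mapped to $x$. So parallel edges at $x$ are the images of equally many pendant edges. Since $r=0$, this number is one.\qed
\end{proof}

The \emph{wire} for $K$ is obtained from $M$ by replacing the edge $vw_1$ with two pendant edges $v_1w_1$ and $vw_0$, where $v_1$ and $w_0$ are new. By Lemma~\ref{lem:split}, a partial covering projection of the wire maps $v_1w_1$ to the only edge at $f(v)$ not used by $vw_2,\dots,vw_p$. So \emph{the two pendant edges have the same image}, and by Lemma~\ref{lem:multi} this can be any edge of $K$.

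\begin{corollary}\label{cor:wire}
Suppose a gadget has no semi-edges, and $p_\tau,p_{\bar\tau}\ge2$ for every type $\tau$ occurring in it. Then its edges can be replaced by gadgets of constant size so that it becomes $g$-simple and has the same solutions on the old vertices.
\end{corollary}
\begin{proof}
For a type $\tau$, let the two sides of $K$ be disjoint copies of its tail and head blocks, with one edge for each dart of type $\tau$. Replace an edge or loop of type $\tau$ by the wire for $K$, identifying $v_1$ with its tail and $w_0$ with its head. Put its list on $v_1w_1$.\qed
\end{proof}

\subsection{Copying the image of a vertex}

\begin{lemma}\label{lem:link}
For every type $\tau$ there is a $g$-simple gadget, called a \emph{$\tau$-link}, with two terminals at distance at least $g$, each having a single dart, of type $\tau$, such that:
\begin{enumerate}
\item[(i)] every solution maps both terminals to the same vertex;
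\item[(ii)] if $a,a'$ are darts of type $\tau$ with a common tail, distinct when $p_\tau\ge2$, then some solution maps the two terminal darts to $a$ and $a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that every dart of $H$ can be reached from any given dart by a non-backtracking walk. Let $X$ be the set of reachable darts. If exactly one dart of $X$ enters a vertex, then at least two leave it. If at least two enter, then all darts leaving it are in $X$. The total numbers of entering and leaving darts are equal. So at each vertex either none or all of the entering and leaving darts are in $X$. By connectivity, $X=D(H)$.

Take a shortest non-backtracking walk from a dart of type $\tau$ to a dart whose reverse type has multiplicity at least two. Its types $\tau=\tau_1,\dots,\tau_s$ satisfy $p_{\bar\tau_j}=1$ and $\tau_{j+1}\ne\bar\tau_j$ for $j<s$. Call this sequence the \emph{leg} of $\tau$. Let $K^\tau$ be the bipartite graph whose left side is the tail block $B$ of $\tau$, whose right side is a copy of the head block of $\tau_s$, and whose edges are the walks of $H$ with this sequence of types. Its left degree is $\ell_\tau=\prod_j p_{\tau_j}$ and its right degree is $q_\tau=p_{\bar\tau_s}\ge2$.

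Consider a bipartite graph with left degrees in $\{1,\ell_\tau\}$ and right degrees at most $q_\tau$. We \emph{expand} it to a gadget as follows. The edge at a left leaf becomes a path with types $\tau_1,\dots,\tau_s$. The edges at any other left vertex become the tree of all $\ell_\tau$ walks with these types. Solutions of the gadget correspond to partial covering projections of the bipartite graph to $K^\tau$. Expansion does not shorten cycles or distances.

\smallskip
\noindent\emph{Case 1: $\ell_\tau\ge2$.} Expand the graph $M_v$ for $K^\tau$, with terminals $v_1,v_2$. Lemma~\ref{lem:split} gives (i). For (ii), extend $a,a'$ to two distinct edges of $K^\tau$ and apply Lemma~\ref{lem:multi}.

\smallskip
\noindent\emph{Case 2: $\ell_\tau=1$, and $\ell_{\tau'}\ge2$ for another type $\tau'$ at $B$.} Put $q=q_\tau$. Take two right vertices $w,w'$ with leaves $u_1,\dots,u_q$ and $u'_1,\dots,u'_q$, and expand. For each $j\ge2$, join $u_j$ to $u'_j$ by a $\tau'$-link from Case~1. The terminals are $u_1,u'_1$. In a solution, $u_2$ and $u'_2$ have the same image, and hence so do $w$ and $w'$. This image has $q$ distinct neighbours in $K^\tau$. Both $u_1$ and $u'_1$ go to the one not used by $u_2,\dots,u_q$, which proves (i). Every vertex of $B$ is attained, and this is (ii) because $p_\tau=1$.

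\smallskip
\noindent\emph{Case 3: $\ell_{\tau'}=1$ for all types $\tau'$ at $B$.} All these types have multiplicity one, so there are at least three of them. Take two of them, $\tau$ and $\tau'$. Let the sides of $K$ be the right sides of $K^\tau$ and $K^{\tau'}$. For each $x\in B$, let $K$ have an edge joining the neighbours of $x$ in these two graphs. The degrees in $K$ are $q_\tau,q_{\tau'}\ge2$.

In the wire for $K$, subdivide each edge by a vertex of block $B$, delete the two leaves, and expand the halves of the edges into paths following the two legs. This gadget has two ends in $B$, with single darts of types $\tau$ and $\tau'$. The ends have equal images in every solution, and every image is attained. Let $\tau''$ be a third type at $B$. Gluing the $\tau'$-end of this gadget to the $\tau''$-end of the gadget for $\tau,\tau''$ gives a $\tau$-link.

\smallskip
In all cases, the bounds on girth and distance follow from the girth of the multicovers.\qed
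\end{proof}

\begin{proof}[of Proposition~\ref{prop:sim}]
Let $\tau,\tau'$ be types at a block $B$, possibly equal. We first build a \emph{connection}: a chain of links whose end darts have types $\tau,\tau'$ and can be mapped to any two darts of these types with a common tail, equal or not. If $B$ has at least two types, take two or three links such that consecutive links have different types. If $B$ has only one type, its multiplicity is at least three, and two links suffice. Indeed, for given end darts $a,a'$ we can use darts $b\ne a$ and $b'\notin\{a',b\}$ at the middle vertex.

For each class with at least two terminals, take a tree whose leaves are these terminals and whose inner nodes are new vertices of degree three in the same block. Replace its edges by connections. These use one free dart at each terminal and three darts at each inner node. The tree forces equal images on the class and imposes no other condition. Every new cycle lies in a link or passes through one, so it has length at least $g$. Now apply Lemma~\ref{lem:complete}.

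For a CSP instance, expand the pp-definitions, take one gadget for each constraint, and let the classes be the occurrences of the variables. If a variable occurs in two different blocks, the instance is unsatisfiable.\qed
\end{proof}

\section{Thick types}\label{sec:thick}

Let $G$ be a full typed graph and $\tau$ a type. If $\tau=\bar\tau$, let $G_\tau$ be the subgraph formed by the darts of type $\tau$. If $\tau\ne\bar\tau$, let $G_\tau$ be the bipartite graph formed by the edges of type $\tau$, where a vertex that is both a tail and a head of darts of type $\tau$ is split into two. The components of $G_\tau$ are the \emph{$\tau$-components} of $G$.

\begin{definition}\label{def:tame}
A type $\tau$ is \emph{thin} if $p_\tau,p_{\bar\tau}\le2$, and \emph{thick} otherwise. A $\tau$-component $K$ of $H$ is \emph{trivial} if it has one vertex or is a dipole.

Let $K$ be trivial and let $x$ be a vertex of $K$ with darts of type $\tau$. Two such darts at $x$ lie in the same \emph{atom} if no admissible list contains exactly one of them, and both or neither are semi-edges. The component $K$ is \emph{easy} if it is trivial and has at most two atoms and at most one semi-edge. The target $H$ is \emph{tame} if all components of all thick types are easy.
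\end{definition}

Reversal maps the atoms at one vertex of a dipole to those at the other. In a one-vertex component it permutes the atoms. We show that easy components can be handled in polynomial time and that every target that is not tame is hard.

\subsection{Nontrivial components}

Let $N_\tau(x)$ be the multiset of heads of the darts of type $\tau$ at $x$. The \emph{star relation} $\St_\tau$ consists of the tuples $(x,y_1,\dots,y_{p_\tau})$ in which $y_1,\dots,y_{p_\tau}$ is an ordering of $N_\tau(x)$.

\begin{lemma}\label{lem:star}
If $p_\tau\le2$ or $p_\tau\ge p_{\bar\tau}$, then $\St_\tau$ is simply definable.
\end{lemma}
\begin{proof}
Put $p=p_\tau$. If $p\le2$, take a vertex with $p$ pendant edges of type $\tau$. All vertices of this gadget have free darts and can be terminals.

Let $p\ge3$. A vertex with $p-1$ pendant edges lets us require that any $p-1$ of the $y_i$ form a submultiset of $N_\tau(x)$. A vertex with $p$ pendant edges, whose centre is not a terminal, lets us require that $y_1,\dots,y_p$ is an ordering of $N_\tau(x')$ for some $x'$. Suppose a tuple satisfies all these conditions but is not in $\St_\tau$. Then some $y$ occurs in it more often than in $N_\tau(x)$, and by the first conditions it occurs $p$ times. As $p\ge p_{\bar\tau}$, all darts of type $\bar\tau$ at $y$ lead to $x'$. But $y\in N_\tau(x)$, so $x=x'$, a contradiction.\qed
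\end{proof}

\begin{lemma}\label{lem:pin}
Suppose $p_\tau=p_{\bar\tau}$ for all thick types $\tau$.
\begin{enumerate}
\item[(a)] The CSP reductions of Proposition~\ref{prop:sim} remain valid when all singletons are added to $\Gamma$.
\item[(b)] Fix $x\in V(H)$. The following problem reduces to the covering problem for $g$-simple instances: given $g$-simple gadgets with one terminal each, does each of them have a solution that maps its terminal to $x$?
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma_0$ consist of all star relations and all unary relations defined by $g$-simple gadgets. This set is finite, and by Lemma~\ref{lem:star} its members are simply definable. The image of an endomorphism of $\Gamma_0$ is closed under taking neighbours. Since $H$ is connected, every endomorphism is bijective. Applying (C2) to $\Gamma\cup\Gamma_0$ gives (a).

Let $O$ be the set of images of $x$ under the endomorphisms of $\Gamma_0$. It is pp-definable from $\Gamma_0$: take a variable for each vertex of $H$, impose all constraints that the identity satisfies, and project to the variable of $x$. Every unary relation $U\in\Gamma_0$ is mapped onto itself by each endomorphism. So $x\in U$ if and only if $O\cap U\ne\emptyset$. To prove (b), impose $O$ on every terminal and apply Proposition~\ref{prop:sim}.\qed
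\end{proof}

\begin{proposition}\label{prop:nontrivial}
If a thick type has a nontrivial component, then the covering problem is NP-complete for $g$-simple instances.
\end{proposition}
\begin{proof}
First suppose that a thick type has $p_\tau>p_{\bar\tau}$. Then no $N_\tau(x)$ consists of a single repeated vertex. Apply (C2) to $\{\St_\tau\}$ together with the tail block of $\tau$. The set $A$ contains a vertex $x$ of this block. The idempotent endomorphism fixes $x$ and preserves $\St_\tau$, so $A$ contains all of $N_\tau(x)$.

Otherwise Lemma~\ref{lem:pin}(a) applies. The nontrivial component contains a vertex $x$ with two distinct neighbours, say of type $\tau$.

In both cases we may use $\St_\tau$ together with singletons for $x$ and for the members of $N_\tau(x)$, and $p_\tau\ge3$. Choose three entries of $N_\tau(x)$ that are not all equal. Fix the first coordinate of $\St_\tau$ to $x$, and fix $p_\tau-3$ further coordinates to the other entries. What remains is the set of orderings of $(y,y,z)$ or of $(y,z,z')$, where $y,z,z'$ are distinct. The first relation is one-in-three. The second projects to inequality on three elements, and so expresses 3-colouring.\qed
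\end{proof}

\subsection{Dipoles and one-vertex components}

\begin{lemma}\label{lem:easy}
Let $K$ be an easy component of a thick type $\tau$. Given a $\tau$-component $C$ of an instance, a vertex $u$ of $C$ and a vertex $x$ of $K$, we can decide in polynomial time whether some covering projection $C\to K$ respects the dart lists and maps $u$ to $x$.
\end{lemma}
\begin{proof}
On $K$, every list is a union of atoms. We first assign an atom to every dart of $C$, consistently with lists and reversal, so that each atom $A$ is used $|A|$ times at each vertex. This is clearly necessary. We then refine the assignment to darts. For the factor and flow results used below, see~\cite{LP}.

If $K$ is a dipole, then $C$ must be bipartite, and $u$ fixes its sides. With at most two atoms, the assignment is a regular factor of $C$ with some edges forced and some forbidden. It can be found in polynomial time. König's theorem splits the edges of each atom into perfect matchings.

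Let $K$ have one vertex, and suppose that reversal fixes each atom. Every semi-edge of $C$ must go to the semi-edge of $K$, which, if present, is an atom by itself. The rest of the assignment is again a factor problem with prescribed degrees. The edges assigned to an atom consisting of $c$ loops form a $2c$-regular graph without semi-edges. Petersen's theorem splits it into $c$ two-factors.

Finally, suppose that reversal exchanges the two atoms. Then $K$ has no semi-edge, so $C$ must have none. An assignment is an Eulerian orientation of $C$ with some directions forbidden, which is a flow problem. König's theorem, applied to the bipartite graph of tails and heads, splits it into directed two-factors, one for each loop.\qed
\end{proof}

\begin{proposition}\label{prop:wild}
If $H$ is not tame, then the covering problem is NP-complete for $g$-simple instances.
\end{proposition}
\begin{proof}
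By Proposition~\ref{prop:nontrivial} we may assume that all components of thick types are trivial, so Lemma~\ref{lem:pin} applies. Let $K$ be a component of a thick type $\tau$ that is not easy. Let $x$ be a vertex of $K$ with darts of type $\tau$, and put $k=p_\tau\ge3$. Our gadgets will use only the types $\tau,\bar\tau$ and will have no semi-edges. Corollary~\ref{cor:wire} makes them $g$-simple.

\smallskip
\noindent\emph{Case 1: $K$ has at least two semi-edges.} Then $K=F(b,c)$ with $b\ge2$ and $b+c\ge3$. For these values, \textsc{$F(b,c)$-Cover} is NP-complete for simple inputs~\cite{BFHJK}. Take a simple $k$-regular input and give all its darts type $\tau$. If $H=K$, this is already an instance. Otherwise every vertex has a free dart of another type. Choose a terminal in each component and apply Lemma~\ref{lem:pin}(b).

\smallskip
\noindent\emph{Case 2: $K$ has at most one semi-edge and at least three atoms.} Call the $k$ darts of type $\tau$ at $x$ \emph{colours}. Take a connected bipartite gadget whose darts from left to right have type $\tau$. Its solutions that map a left vertex to $x$ are exactly its proper edge-colourings from the lists.

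We claim that every nonempty union of atoms can be imposed as the list of an edge. Replace an edge $uw$ by two \emph{outer} edges $uw'$ and $u'w$ and by $k-1$ parallel edges $u'w'$. The outer edges always get the same colour. This gives three operations.
\begin{itemize}
\item Imposing $S$ on one outer edge and $S'$ on the other imposes $S\cap S'$.
\item If $|S|<k$, imposing $S$ on $|S|$ of the parallel edges imposes the complement of $S$.
\item If $K=F(1,c)$, delete one parallel edge, and join each of $u',w'$ to a new vertex with $c$ loops. The two joining edges must go to the semi-edge of $K$. So the outer edges again get equal colours, and the possible colours are exactly those other than the semi-edge.
\end{itemize}
These operations produce every atom from the admissible lists. Every nonempty union of atoms is an intersection of complements of atoms, which proves the claim.

List 3-edge-colouring is NP-complete for cubic bipartite graphs~\cite{Fia}. Take such a graph, with nonempty lists $L(e)\subseteq\{1,2,3\}$. In each component cut one edge into two pendant edges with the same list. Counting the edges of each colour from both sides shows that these two edges get the same colour, so the answer is unchanged. The component stays connected, since a cubic bipartite graph has no bridge. Its left leaf will be its terminal.

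Choose distinct atoms $A_1,A_2,A_3$ and colours $a_i\in A_i$. Impose $\bigcup_{i\in L(e)}A_i$ on each edge $e$. At every vertex of degree three add one pendant edge for each colour $a\notin\{a_1,a_2,a_3\}$, and impose on it the atom of $a$. In a solution that maps the terminal to $x$, the three original edges at such a vertex use one colour from each $A_i$. This gives a list 3-edge-colouring. Conversely, such a colouring gives a solution by using $a_i$ for colour $i$. Lemma~\ref{lem:pin}(b) completes the reduction.\qed
\end{proof}

\section{Arbitrary list families and the Strong Dichotomy Conjecture}\label{sec:family}

\begin{proof}[of Theorem~\ref{thm:family}]
By Proposition~\ref{prop:wild} we may assume that $H$ is tame. If $H$ is a single component of a thick type, then Lemma~\ref{lem:easy} solves the problem, since the image of one vertex determines the vertex map on a component. Assume that this is not the case.

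For a $\tau$-component $C$ of an instance, let $R_C$ be the set of vertex maps of the covering projections $C\to H_\tau$ that respect the dart lists. An instance covers $H$ if and only if some vertex map respects the vertex lists and restricts to a member of $R_C$ for every such $C$.

A member of $R_C$ is determined by the image of one dart. For thin types this holds because degrees in $C$ are at most two, and for thick types because the components of $H_\tau$ are trivial. So $R_C$ has at most $|D(H)|$ members. It can be computed in polynomial time, by propagation or by Lemma~\ref{lem:easy}. If it is empty, we reject.

View $R_C$ as a table with a column for each vertex of $C$. It has at most $|V(H)|^{|D(H)|}$ distinct columns, and repeated columns can be replaced by equality constraints. Hence only finitely many relations arise from all instances. Let $\Gamma$ consist of these nonempty relations and the admissible vertex lists. Define $\Gamma^\circ$ in the same way, using only components $C$ without semi-edges. If $\CSP(\Gamma)$ is polynomial-time solvable, then so is the covering problem. The same holds for $\Gamma^\circ$ and instances without semi-edges.

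Conversely, every $R_C$ is definable. If $\tau$ is thin, all vertices of $C$ have free darts, and $C$ itself defines $R_C$. If $\tau$ is thick, some vertex $u$ of $C$ has a free dart, because $H$ is not a single $\tau$-component. Then $R_C$ is the conjunction of the unary relation that $C$ defines at $u$ and the adjacency constraints along the edges of $C$. Adjacency is defined by a single edge.

If $C$ has no semi-edges, then $R_C$ is simply definable. Indeed, either Corollary~\ref{cor:wire} applies, or $\tau$ is thin with a multiplicity equal to one and $C$ is a path. By Proposition~\ref{prop:sim}, $\CSP(\Gamma)$ reduces to the covering problem, and $\CSP(\Gamma^\circ)$ reduces to its restriction to $g$-simple instances. Both dichotomies now follow from (C1).

It remains to show that all of $\Gamma$ is simply definable if no type of multiplicity two has both a loop and a semi-edge in $H$. Let $C$ have a semi-edge and let $R_C\ne\emptyset$. Then $\tau=\bar\tau$, and $H$ has a semi-edge of type $\tau$.

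If $\tau$ is thick, then $p_\tau=2c+1$ is odd, and every $\tau$-component of $H$ is $F(1,c)$ or a dipole. Replace each semi-edge of $C$ by an edge, with the same list, to a new vertex with $c$ loops. This does not change the possible images of the old vertices, and it removes all semi-edges.

If $\tau$ is thin, then $H$ has no loop of type $\tau$. Let $C'=C\times K_2$ be the bipartite double cover of $C$, with the lifted lists. It is connected and has no semi-edges. Every covering projection of $C$ lifts to one of $C'$. Conversely, let $f$ be a covering projection of $C'$ that agrees on the two copies of every vertex. An edge of $C'$ lying over a semi-edge is mapped to a dart whose tail and head coincide, hence to a semi-edge. So $f$ and its composition with the swap of the two copies agree on one dart, and therefore everywhere. Thus $f$ is the lift of a covering projection of $C$. It follows that $R_C$ is obtained from $R_{C'}$ by identifying variables.\qed
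\end{proof}

The last step fails in the presence of a loop. A vertex with two semi-edges cannot be mapped to a vertex whose two darts of that type form a loop, whereas every ordinary cycle can. The counterexample exploits this difference.

\begin{proof}[of Theorem~\ref{thm:counter}]
Let $B=\mathbb{Z}_2^2=\{0,s_1,s_2,s_3\}$. For $i=1,2,3$, let $B_i$ be the set of the two cosets of $\langle s_i\rangle$. The vertex set of $H^*$ is $B\cup B_1\cup B_2\cup B_3$, and its edges are as follows.
\begin{itemize}
\item Each coset is adjacent to its two elements. This gives $K_4$ with every edge subdivided.
\item Each vertex of $B_i$ has $i$ loops.
\item The vertex $0$ has one loop, and each of $s_1,s_2,s_3$ has two semi-edges.
\end{itemize}
The sets $B,B_1,B_2,B_3$ are the blocks, with degrees $5,4,6,8$. The graph is already reduced.

Let $G$ be a full typed graph without semi-edges. Its vertices of block $B$ induce disjoint cycles, and those of block $B_i$ induce a $2i$-regular graph. A block-preserving vertex map $f$ extends to a covering projection if and only if the following conditions hold.
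\begin{enumerate}
\item If a vertex $w$ of block $B_i$ has the neighbours $u,u'$ in block $B$, then $f(u)+f(u')=s_i$ and $f(w)=f(u)+\langle s_i\rangle$.
\item Adjacent vertices of the same block have equal images.
\item The vertices of every odd cycle in block $B$ are mapped to $0$.
\end{enumerate}
Necessity is clear. For sufficiency, an even cycle covers both a loop and a pair of semi-edges, an odd cycle covers a loop, and a $2i$-regular graph covers $i$ loops by Petersen's theorem. These conditions are linear equations over $\mathbb{Z}_2$, so they can be solved in polynomial time.

Now allow semi-edges. Take a vertex $u$ of block $B$ with two semi-edges and with pendant edges to terminals $w_1,w_2,w_3$ of blocks $B_1,B_2,B_3$. In a solution, $f(u)$ is any nonzero element, and $f(w_i)=f(u)+\langle s_i\rangle$. So $f(w_i)=\langle s_i\rangle$ for exactly one $i$, and the gadget defines a relation as in Lemma~\ref{lem:1in3}. The thick types of $H^*$ consist of loops, so Lemma~\ref{lem:pin}(a) supplies the singletons. Hence \textsc{$H^*$-Cover} is NP-hard.\qed
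\end{proof}

\section{Strong Dichotomy for \textsc{List-$H$-Cover}}\label{sec:list}

In this section $\cL$ contains all lists, so every vertex list is admissible. Call a type $\tau$ \emph{plain} if $\tau=\bar\tau$ and no vertices were suppressed on its edges. For a plain type, the admissible lists are the sets of darts closed under reversal. For any other type every set of darts is admissible, because a dart $a$ of that type is determined by the first edge of $\wk(a)$.

A trivial component of a thick type that is not plain therefore has at least three atoms. For a plain type, the atoms correspond to the edges of the component. So $H$ is tame if and only if it satisfies the following condition.
\begin{enumerate}
\item[(T)] Every thick type is plain, and each of its components is $F(1,1)$ or $F(0,2)$.
\end{enumerate}

We turn to the thin types. A \emph{sort} is a block, or the set of darts of one thin type. The \emph{basic maps} between sorts are the tail map, reversal, and the \emph{sibling map} $\sigma$. The last one is defined for thin types of multiplicity two, and exchanges the two darts of that type at each vertex.

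\begin{definition}\label{def:triple}
A \emph{fork} is a triple $(\alpha;\beta,\gamma)$ of elements of one sort with $\alpha\notin\{\beta,\gamma\}$. It is \emph{closed} if $\beta=\gamma$. Two forks are \emph{adjacent} if a basic map sends one to the other, entry by entry. We say that $\alpha$ is \emph{separable} from $\beta,\gamma$ if a path of adjacent forks joins $(\alpha;\beta,\gamma)$ to a closed fork. A \emph{permutable triple} consists of three distinct elements of one sort, each separable from the other two.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $H$ be a connected graph. If $H$ is elementary, or if $H^r$ satisfies (T) and has no permutable triple, then \textsc{List-$H$-Cover} is polynomial-time solvable for arbitrary inputs. Otherwise it is NP-complete for $g$-simple inputs.
\end{theorem}

The hardness proof needs to confine a dart to a given set. For plain types this takes some care, since edge lists do not see directions.

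\begin{lemma}\label{lem:path}
Let $\tau$ be a thin type such that no $\tau$-component of $H$ is a triangle. Let $S$ be a set of at most three darts of type $\tau$. Let $\pi_1,\dots,\pi_n$ be compositions of reversals and sibling maps that are defined on type $\tau$. Then the relation
\[
\{(t(\pi_1a),\dots,t(\pi_na)):a\in S\}
\]
is simply definable.
\end{lemma}
\begin{proof}
Take a path with darts of types $\tau,\bar\tau$ and a dart $d$ of type $\tau$ on it, such that all darts $\pi_id$ exist on the path. Its vertices have free darts. Solutions correspond bijectively to the images $a$ of $d$, and they send $\pi_id$ to $\pi_ia$. If $\tau$ is not plain, give $d$ the list $S$. If $p_\tau=1$, give $t(d)$ the list $t(S)$. In both cases we are done.

Let $\tau$ be plain with $p_\tau=2$. The permutation $\nu(a)=\sigma(\bar a)$ moves a dart one step forward. Conjugating $\nu$ by reversal or by $\sigma$ gives $\nu^{-1}$. Extend the path to contain $\nu^jd$ for all $|j|\le|D(H)|$. Restrict the edge of $\nu^jd$ to the edges of the darts in $\nu^jS$, and restrict its tail to their tails. Every $a\in S$ still gives a solution.

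Suppose that a solution maps $d$ to $b\notin S$. Then $\nu^jb\notin\nu^jS$, so the lists force both the reverse and the sibling of $\nu^jb$ to lie in $\nu^jS$. Hence $\nu^{-2j}\bar b\in S$ and $\nu^{-2j}\sigma b\in S$ for all these $j$. Since $\sigma b=\nu\bar b$, the set $S$ contains the whole $\nu$-orbit of $\bar b$.

This orbit has size $n'$ in a cycle on $n'$ vertices, and size $2n'$ in a path on $n'$ vertices with a semi-edge at both ends. As $|S|\le3$ and triangles are excluded, the component of $b$ is a loop, a dipole or $F(2,0)$. There the image of $t(d)$ determines the images of all vertices of the path. So $b$ yields the same tuple as $\sigma b\in S$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:criterion}]
Elementary targets were treated in Section~\ref{sec:reduce}. Targets violating (T) are hard by Proposition~\ref{prop:wild}. So assume (T).

\smallskip
\noindent\emph{Case 1: there is no permutable triple.} Given an instance, introduce a variable for each vertex and for each dart of a thin type, ranging over the corresponding sort. The covering conditions on thin types say exactly that the assignment commutes with the basic maps. Lists are unary constraints. A component of a thick type forces its vertices to have a common image, taken from a set that Lemma~\ref{lem:easy} computes.

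Define a ternary operation $\mu$ as follows. If two arguments are equal, $\mu$ returns their value. For three distinct elements of one sort, it returns the first one that is not separable from the other two. In all remaining cases it returns the first argument. This is a majority operation. It preserves every unary relation, because it always returns one of its arguments.

We check that $\mu$ commutes with each basic map $\varphi$. This is clear if two arguments are equal or if all three images are equal. Let the arguments $\alpha,\beta,\gamma$ be distinct. If their images are distinct, then corresponding forks are adjacent. So the same positions are separable in both triples, and $\mu$ selects the same position. If exactly two images coincide, say $\varphi\beta=\varphi\gamma$, then $\alpha$ is separable from $\beta,\gamma$. So $\mu$ selects $\beta$ or $\gamma$, whose image is the repeated value. By (C3), the instance can be solved in polynomial time.

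\smallskip
\noindent\emph{Case 2: there is a permutable triple $\{\alpha_1,\alpha_2,\alpha_3\}$.} If some component of a thin type is a triangle, then a single edge with vertex lists defines inequality on three elements, and Proposition~\ref{prop:sim} gives a reduction from 3-colouring. Assume there is no such component.

For each $i$, take a shortest path from the fork formed by the triple, with $\alpha_i$ first, to a closed fork $(1_i;0_i,0_i)$. The last step uses the tail map, the only basic map that can fail to be injective. So $0_i$ and $1_i$ are vertices.

Introduce a variable for each fork on each path, ranging over the entries of that fork. The three initial forks share one variable $z$. Relate consecutive variables by the corresponding basic map. In a satisfying assignment, a variable on the $i$-th path equals the first entry of its fork exactly when $z=\alpha_i$. Each of the three values of $z$ extends to a satisfying assignment. So the three final variables define a relation $R$ as in Lemma~\ref{lem:1in3}.

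It remains to eliminate the dart variables. They fall into maximal groups connected by reversal and sibling constraints. These maps are bijections, so each group is determined by one dart $a$ from a set $S$ of size at most three. The group meets the vertex variables only through constraints of the form $y=t(\pi a)$. By Lemma~\ref{lem:path}, it can be replaced by a simply definable relation on vertices. Thus $R$ is simply definable. Singletons are vertex lists, so Lemma~\ref{lem:1in3} and Proposition~\ref{prop:sim} give NP-hardness for $g$-simple instances.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:list}]
The dichotomy is Theorem~\ref{thm:criterion}. The reduced graph and condition (T) can be computed in time polynomial in the size of $H$. Separability is a reachability question in the graph of forks, which has polynomial size.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:regular}]
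A connected $k$-regular graph with $k\ge3$ is reduced and has a single type. This type is thick and plain, and its only component is $H$. If $H$ is easy, Lemma~\ref{lem:easy} solves the problem. Otherwise Proposition~\ref{prop:wild} applies. With all lists, $H$ is easy exactly when (T) holds, which gives (a). Without lists there are at most two atoms, so $H$ is easy exactly when it is trivial and has at most one semi-edge. This gives (b).\qed
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For connected targets, the Strong Dichotomy Conjecture is now decided in both of its versions. It holds with lists. Without lists it fails, unless $\mathrm{P}=\mathrm{NP}$, and only semi-edges in the \emph{input} are responsible. Indeed, the proof of Theorem~\ref{thm:family} shows that for every $H$ and $\cL$ the problem is either polynomial-time solvable for all inputs without semi-edges, or NP-complete for simple inputs of arbitrarily large girth. Colours and edge directions only refine the blocks and types, so the same proofs apply to coloured mixed graphs.

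For a general list family, Theorem~\ref{thm:family} locates the border through the CSP dichotomy theorem. We do not have a combinatorial description of it comparable to Theorem~\ref{thm:criterion}. It would be interesting to know whether the algebraic criterion announced in~\cite{KKK} extends to semi-edges and to all list families.

\end{document}
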